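\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\tO}{\tilde{\Omega}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Frobenius liftings and Bott vanishing for Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

A normal projective variety $X$ over an algebraically closed field $k$ satisfies \emph{Bott vanishing} if
$$
\HH^i(X,\tO^j_X\otimes M)=0
$$
for all $i>0$, all $j$ and all ample line bundles $M$. Here $\tO^j_X$ is the sheaf of Zariski forms, the direct image of $\Omega^j$ from the smooth locus. Buch, Thomsen, Lauritzen and Mehta \cite{BTLM} proved in characteristic $p>0$ that
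$$
X\text{ is toric}\ \Longrightarrow\ \text{Frobenius lifts to }W_2(k)\ \Longrightarrow\ \text{Bott vanishing}.
$$
They deduced that Frobenius does not lift on many flag varieties $G/P$, and asked whether Bott vanishing singles out the projective spaces among them.

In this paper we reverse these implications for Schubert varieties, singular or not. Let $X\subseteq G/P$ be the Schubert variety of a minimal coset representative $w$. If $G$ is simply laced, we show in every characteristic that \emph{$X$ satisfies Bott vanishing if and only if it is toric}. For the other groups we exclude $p=2$, and also $p=3$ in type $G_2$. For all $G$ and $P$ we then prove that \emph{Frobenius lifts on $X$ if and only if $X$ is toric} (Corollary \ref{liftcor}), and that Bott vanishing fails as soon as a long simple reflection occurs twice in a reduced expression of $w$ (Theorem \ref{main}). In the full flag variety of any $G$ we determine exactly which Schubert varieties satisfy Bott vanishing (Theorem \ref{full}). Some of them are not toric. We do not obtain such a list for partial flag varieties of groups with two root lengths.

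Two of the results go beyond Schubert varieties. A normal projective variety on which Frobenius lifts is toric if it carries a torus action with attractive fixed points and satisfies a tameness condition in codimension two (Theorem \ref{lift}). A torus-stable subvariety of a complex Grassmannian with rational singularities satisfies Bott vanishing only if it is an orbit closure (Theorem \ref{grass}).

The closest earlier results concern $G/P$ itself. Achinger, Witaszek and Zdanowicz \cite[Theorem 1]{AWZ} used rational curves to show that a flag variety on which Frobenius lifts is a product of projective spaces. Bott non-vanishing was extended from the Hermitian symmetric spaces of \cite{BTLM} to adjoint and coadjoint varieties by Belmans \cite{Be}, and to most isotropic Grassmannians by Fonarev \cite{Fo}. The question of \cite{BTLM} is the case $X=G/P$ of Theorem \ref{main}. For general varieties Bott vanishing is weaker than being toric, as Totaro \cite{To} showed with the quintic del Pezzo surface.

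On a singular Schubert variety we have no way to compute the higher cohomology of Zariski forms. Instead we use the Koszul complex of a vector field, in the manner of Carrell and Lieberman \cite{CL}, to derive from Bott vanishing a statement about global forms. That statement passes to Schubert subvarieties, where it can be tested on a few small examples. The result on liftings uses the forms fixed by a splitting of the Cartier operator, a tool from \cite{MS} and \cite{AWZ}.

\section{Preliminaries}

Let $k$ be algebraically closed of characteristic $p\geq0$. Let $G$ be a simple adjoint group with a maximal torus, a Borel subgroup and a reduced parabolic subgroup $T\subseteq B\subseteq P$. We write $W$ for the Weyl group and $\Lambda$ for the root lattice. Unless stated otherwise we assume
\begin{equation}\label{good}
p\neq2\text{ if $G$ has two root lengths, and }p\neq3\text{ if $G$ has type }G_2.
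\end{equation}

\subsection{Schubert varieties}

We identify a simple reflection $s$ with a node of the Dynkin diagram. It has a simple root $\alpha_s$ and a fundamental weight $\omega_s$, and we put $\nu_s=\langle\nu,\alpha_s^\vee\rangle$ for a weight $\nu$. In a simply laced group all nodes count as long. The Levi subgroup of a set $J$ of nodes is $G_J$.

A node is \emph{marked} if it does not belong to the Levi subgroup of $P$. Let $\lambda$ be the sum of the marked fundamental weights, and $L$ the corresponding ample line bundle on $G/P$. We label the $T$-fixed points by the weights $\nu\in W\lambda$. Weights of sections are normalized so that an eigensection of $L$ which is non-zero at $\nu$ has weight $\nu$. The Schubert variety and the opposite Schubert variety of $\nu$ are $X_\nu$ and $X^\nu$.

A \emph{word} of $X_\nu$ is a reduced expression of the shortest $w$ with $w\lambda=\nu$. The last letter of a word is marked, and a right factor of a word is again a word. If $v$ is the product of a subword, then $X_{v\lambda}\subseteq X_\nu$. Also $X_{s_\beta\nu}\subseteq X_\nu$ for a positive root $\beta$ with $\langle\nu,\beta^\vee\rangle<0$.

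Schubert varieties are normal, and their ideals in $\bigoplus_m\HH^0(G/P,L^m)$ are generated in degree one \cite[Chapter 3]{BK}. A non-empty Richardson variety $X_\nu\cap X^{\nu'}$ is irreducible and normal of dimension $\dim X_\nu-\dim X_{\nu'}$, and sections of $L$ on it extend to $G/P$ \cite{BrL}.

\subsection{Restriction of Zariski forms}

The simply laced case of the next lemma is well known over $\mathbb C$; compare \cite{CK}.

\begin{lemma}\label{slice}
Along a cell of codimension two, a Schubert variety is the product of the cell and a cyclic quotient $\A^2/\mu_m$ with $m$ invertible in $k$. If $G$ is simply laced, then $m=1$.
\end{lemma}
\begin{proof}
In the translate of the opposite big cell centered at the fixed point of the cell, the variety is the product of the cell and a normal $T$-stable surface $\Sigma$. This surface lies in an affine space whose coordinates have pairwise non-proportional roots as weights, all in an open half space. Only the coordinate axes contain orbits of dimension at most one, so $\Sigma$ is toric. Its cone is spanned by two roots $\alpha,\beta$, and its lattice is generated by roots in their plane. Hence $\Sigma=\A^2/\mu_m$, where $m$ divides the index of $\Z\alpha+\Z\beta$ in the lattice generated by all roots in that plane. This index is $1$ for $A_1\times A_1$ and $A_2$, at most $2$ for $B_2$, and at most $3$ for $G_2$.
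\end{proof}

Call a morphism $g$ from a smooth variety $Z$ to a Schubert variety $X'$ \emph{admissible} if its image meets the smooth locus and no divisor of $Z$ maps into the union of the cells of codimension at least three.

\begin{lemma}\label{restrict}
Let $X'\subseteq X$ be Schubert varieties and let $g:Z\to X'$ be admissible and $T$-equivariant. There are maps $g^*\tO^j_X\to\Omega^j_Z$ which extend the pull-back of forms from $G/P$ and commute with contraction by elements of $\operatorname{Lie}T$.
\end{lemma}
\begin{proof}
First let $X'=X$. A Zariski form pulls back to a rational form on $Z$, and we must check that it is regular along each divisor. Near the image of the generic point of the divisor, $X=V/\mu_m$ with $V$ smooth and $m$ as in Lemma \ref{slice}. The form is regular on $V$, hence on the normalization of a component of $Z\times_XV$ dominating $Z$. This cover has degree dividing $m$. Taking the trace shows that the form is regular along the divisor. The two compatibilities can be checked on a dense open set.

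This applies to the smooth locus of a Schubert divisor in $X$. So Zariski forms restrict to Zariski forms on Schubert divisors. In general we join $X$ to $X'$ by a chain of such divisors.
\end{proof}

\subsection{Schubert threefolds in rank two}\label{three}

Let $s,t$ be adjacent nodes and put
$$
a=-\langle\alpha_t,\alpha_s^\vee\rangle,\qquad b=-\langle\alpha_s,\alpha_t^\vee\rangle .
$$
Thus $a=1$ unless $\alpha_s$ is shorter than $\alpha_t$. Let $Z_{sts}$ be the Schubert variety of $sts$ in the full flag variety of $G_{\{s,t\}}$. It is a $\PP^1$-bundle over its image $S$ under the projection belonging to $s$. The Schubert surface of $st$ is the Hirzebruch surface $\mathbb F_a$, and $S$ arises from it by contracting the negative section. So $S=\PP(1,1,a)$, with coordinates $x_0,x_1,y$ and vertex $x_0=x_1=0$. The line bundle of $\omega_t$ is $\OO(a)$, and $Z_{sts}=\PP(E)$, where $E$ is the direct image of the line bundle of $\omega_s$. We regard $S$ as a smooth tame stack, so that $\OO(1)$ is a line bundle.

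\begin{lemma}\label{resol}
We have $\det E=\OO(ab)$, and there is an exact sequence
$$
0\to\OO(-1)\xrightarrow{(x_0,x_1,y^b)}\OO\oplus\OO\oplus\OO(ab-1)\xrightarrow{(z_0,z_1,u)}E\to0,
$$
where $z_0,z_1,u$ are eigenvectors and $z_0,z_1$ have weights $\omega_s$ and $\omega_s-\alpha_s$.
\end{lemma}
\begin{proof}
The determinant belongs to the weight $2\omega_s-\alpha_s$, which equals $b\omega_t$ up to a character of $G_{\{s,t\}}$. Away from the vertex, $\mathbb F_a$ is a section of $\PP(E)$. It defines a quotient $E\to\OO(1)$ with kernel $\OO(ab-1)$, and the inclusion $u$ of this kernel extends over the vertex. The sections $z_0,z_1$ define the ruling of $\mathbb F_a$. They therefore generate $\OO(1)$ away from the vertex and generate $E$ at the vertex. So $(z_0,z_1,u)$ is onto, and its kernel is $\OO(-1)$ by comparing determinants.

As $T$ has a dense orbit in $S$, the components of the first map are monomials. They have no common zero, and the last one is non-zero at the vertex. Up to scaling and renaming they are $x_0,x_1,y^b$.
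\end{proof}

\section{Liftings of Frobenius and torus actions}

In this section $p>0$ and $T$ is any torus acting on a normal projective variety $X$ of dimension $n$, with function field $K$. A fixed point $x$ is \emph{attractive} if it has a $T$-stable affine neighborhood $U_x$ with $\OO(U_x)^T=k$. Every non-empty closed $T$-stable subset of $U_x$ then contains $x$. We assume:
\begin{itemize}
\item[(A)] all fixed points are attractive;
\item[(T)] for every Weil divisor $D$ there is an $m$ prime to $p$ such that $mD$ is Cartier outside a closed set of codimension at least three.
\end{itemize}
By Borel's fixed point theorem the $U_x$ cover $X$. In particular there are finitely many of them. Put $U=\bigcap_xU_x$, and let $\Delta$ be the union of the prime divisors not meeting $U$.

\subsection{An equivariant splitting}

Suppose that Frobenius lifts to $W_2(k)$. By \cite[Theorem 2]{BTLM} and its proof, $\OO_X\to F_*\OO_X$ splits, and the Cartier operator $C$ on closed $1$-forms has a section over the smooth locus. The section is an additive map $\xi:\tO^1_X\to\tO^1_X$ with
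$$
\xi(f\omega)=f^p\xi(\omega),\qquad d\xi(\omega)=0,\qquad C\xi(\omega)=\omega .
$$
For a form $\omega$ of weight $\chi$ on a $T$-stable affine open set, replace $\xi(\omega)$ by its component of weight $p\chi$. The three identities persist, because $d$ preserves weights and $C$ divides them by $p$. So we may assume that $\xi$ commutes with $T$.

The sheaf $B^1=d\OO_X\cong F_*\OO_X/\OO_X$ is a summand of $F_*\OO_X$, hence reflexive. Define a homomorphism
$$
\eta:K^*\to dK,\qquad \eta(f)=\xi(df/f)-df/f .
$$
Its values are exact because they are closed and killed by $C$. An element of $dK$ is a section of $B^1$ on every open set on which it is regular in codimension one.

\begin{lemma}\label{log}
If $z$ is a uniformizer along a component $D$ of $\Delta$, then $\eta(z)$ is regular along $D$. Moreover $\eta(f)=0$ for all $f\in\OO(U)^*$.
\end{lemma}
\begin{proof}
Take $m$ as in (T), and let $V$ be the open set where $mD$ is Cartier. Since $X$ is normal and $X-V$ has codimension at least three, $\HH^i(V,\OO_X)$ is finite dimensional for $i\leq1$ \cite[VIII, 2.3]{SGA2}. Counting dimensions in $F_*\OO_X=\OO_X\oplus B^1$ gives
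$$
\HH^0(V,B^1)=\HH^1(V,B^1)=0 .
$$
The forms $\eta(g)$, for local equations $g$ of $mD$ on $V$, differ by sections of $B^1$. Hence there is a unique $\beta\in dK$ such that every $\beta-\eta(g)$ is a section of $B^1$. By uniqueness $\beta$ is $T$-invariant.

The divisor $D$ misses some $U_x$, and there we can take $g=1$. So $\beta$ is an invariant element of $d\OO(U_x)$, and (A) gives $\beta=0$. Thus $m\eta(z)$, and with it $\eta(z)$, is regular along $D$.

It follows that $\eta(f)$ is regular in codimension one for $f\in\OO(U)^*$. So it lies in $\HH^0(X,B^1)=0$.
\end{proof}

\subsection{A characterization of toric varieties}

\begin{thm}\label{lift}
Let $X$ be a normal projective variety with a torus action, satisfying {\rm(A)} and {\rm(T)}. Then Frobenius on $X$ lifts to $W_2(k)$ if and only if $X$ is toric, possibly for a larger torus.
\end{thm}
\begin{proof}
Frobenius lifts on toric varieties by \cite{BTLM}. Conversely, take $\xi$ as above. The group $\Gamma=\OO(U)^*/k^*$ embeds in the group of divisors supported on $\Delta$, so it has a basis $f_1,\dots,f_r$.

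Choose a $T$-linearized very ample line bundle and, for each fixed point $x$, an eigensection $e_x$ which is non-zero at $x$. Then $e_x$ has no zero on $U_x$. So the $e_x$ define a finite morphism to a projective space, and their ratios are units on $U$. This gives $r\geq n$.

Let $N$ be the stalk of $\Omega^1(\log\Delta)$ at a point of codimension one, with maximal ideal $\mathfrak m$. By Lemma \ref{log}, $\xi$ preserves $N$ and fixes the $df_i/f_i$. A non-trivial $\mathbb F_p$-linear combination of these forms is non-zero, since a $p$-th root of a unit on $U$ is a unit on $U$. It does not lie in $\mathfrak mN$, for being fixed it would then lie in $\mathfrak m^{p^e}N$ for all $e$. Fixed vectors of a $p$-linear map which are independent over $\mathbb F_p$ are linearly independent. Applying this to $N/\mathfrak mN$, we find that $r=n$ and that the $df_i/f_i$ are a basis of $N$.

Let $\partial_1,\dots,\partial_n$ be the dual vector fields. They are regular in codimension one and logarithmic along $\Delta$. So they preserve $\HH^0(X,\OO(A))\subseteq K$ for every Weil divisor $A$ supported on $\Delta$. The $f_i$ are a $p$-basis of $K$, and the joint eigenspaces of the $\partial_i$ are the spaces $f^\gamma K^p$ with $\gamma\in\{0,\dots,p-1\}^n$. Therefore
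$$
\HH^0(X,\OO(A))=\bigoplus_\gamma f^\gamma\cdot\HH^0\bigl(X,\OO(\lfloor(A+\dv f^\gamma)/p\rfloor)\bigr)^p .
$$
The divisors on the right are again supported on $\Delta$. Iterating, we see that for every power $q$ of $p$ the space $\HH^0(X,\OO(A))$ is spanned by elements $fh^q$ with $f\in\OO(U)^*$ and $h\in K^*$. In the effective divisor $A+\dv(fh^q)$, each component meeting $U$ has multiplicity divisible by $q$. For $q>\deg A$ there is no such component. Hence $\HH^0(X,\OO(A))$ is spanned by units on $U$.

Apply this to the multiples of $A=\dv e_x$. The section ring of this ample divisor is spanned in each degree by Laurent monomials in the algebraically independent functions $f_1,\dots,f_n$. So it is a semigroup ring, and $X$ is toric.
\end{proof}

\begin{cor}\label{liftcor}
Let $X\subseteq G/P$ be a Schubert variety, a Richardson variety or a smooth $T$-stable closed subvariety. Then Frobenius on $X$ lifts to $W_2(k)$ if and only if $X$ is toric.
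\end{cor}
\begin{proof}
The tangent weights at a fixed point of $G/P$ lie in an open half space, so (A) holds for all $T$-stable closed subvarieties. Condition (T) is clear if $X$ is smooth, and for Schubert varieties it follows from Lemma \ref{slice}. A Richardson variety is locally a product of transversal slices of two Schubert varieties \cite{KWY}, so (T) holds for it too.
\end{proof}

\begin{remark}
Condition (T) cannot be dropped. Let $X$ be the quotient of the quadric $x_1y_1+x_2y_2+x_3y_3=0$ in $\PP^5$ by $\mu_p^3$, acting by $(\zeta_ix_i,\zeta_i^{-1}y_i)$. It is normal and satisfies (A). Its graded ring is generated by $u_i=x_i^p$, $v_i=y_i^p$ and $m_i=x_iy_i$, with relations $u_iv_i=m_i^p$ and $m_1+m_2+m_3=0$.

These relations define a flat lift to $W_2(k)$. Raising the $u_i$, the $v_i$, $m_1$ and $m_2$ to the $p$-th power lifts Frobenius, because $(-m_1^p-m_2^p)^p\equiv m_3^{p^2}$ modulo $p^2$. But $X$ is not toric. It is a $\mathbb Q$-factorial fourfold of Picard number one, and its Euler characteristic is $6$ rather than $5$.
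\end{remark}

\section{Bott vanishing and vector fields}

We return to $G/P$ and to $p\geq0$.

\subsection{The Koszul complex}

Call $\theta\in\operatorname{Lie}T=\Hom(\Lambda,k)$ \emph{regular} if it vanishes on no root. Such elements exist, since no root lies in $p\Lambda$. In the standard chart around a fixed point, $\theta$ is a diagonal linear vector field with non-zero eigenvalues. So its zeros on $G/P$ are the fixed points, and they are simple.

Let $M$ be an ample line bundle on $G/P$ and let $i_\theta$ denote contraction. For $j>0$, call $\omega\in\HH^0(G/P,\Omega^j\otimes M)$ a \emph{cycle} if $i_\theta\omega=0$. For $j=0$, a cycle is a section which vanishes at all fixed points.

\begin{prop}\label{koszul}
Let $X\subseteq G/P$ be a normal $T$-stable closed subvariety which satisfies Bott vanishing. If $\theta$ is regular and $\omega$ is a cycle of degree $j$, then
$$
\omega|_X\in i_\theta\HH^0(X,\tO_X^{j+1}\otimes M).
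$$
\end{prop}
\begin{proof}
Let $\mathcal Z_j$ and $\mathcal B_j$ be the kernel and image sheaves in the complex $\mathcal K_j=\tO^j_X\otimes M$ with differential $i_\theta$. Near a point which is not fixed there is a function $f$ with $\theta(f)$ invertible, and multiplication by $df/\theta(f)$ is a contracting homotopy. So $\mathcal Z_j/\mathcal B_j$ has finite support, and $\HH^q(\mathcal B_j)\to\HH^q(\mathcal Z_j)$ is onto for $q>0$. Bott vanishing and the sequence
$$
0\to\mathcal Z_{j+1}\to\mathcal K_{j+1}\to\mathcal B_j\to0
$$
show that $\HH^q(\mathcal B_j)$ injects into $\HH^{q+1}(\mathcal Z_{j+1})$ for $q>0$. By descending induction on $j$, no $\mathcal Z_j$ has higher cohomology. Hence $\HH^0(\mathcal K_{j+1})\to\HH^0(\mathcal B_j)$ is onto.

On $G/P$ the Koszul complex of $\theta$ resolves the structure sheaf of the fixed points. So $\omega$ is locally in the image of $i_\theta$, and $\omega|_X$ is a section of $\mathcal B_j$.
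\end{proof}

If $X$ is a Schubert variety satisfying Bott vanishing and $g:Z\to X'\subseteq X$ is as in Lemma \ref{restrict}, we obtain for every cycle $\omega$
\begin{equation}\label{test}
g^*\omega\in i_\theta\HH^0(Z,\Omega_Z^{j+1}\otimes g^*M).
\end{equation}
This condition no longer mentions $X$. We now give two families of $X'$ for which it fails.

\subsection{Threefolds}

\begin{prop}\label{braid}
In the notation of Section \ref{three}, suppose that $a=1$. Let $\nu\in W\lambda$ satisfy $\nu_s=1$ and $\nu_t=c$, where $c\in\{0,1\}$ and $b+c\geq2$. Then no Schubert variety containing $X'=X_{sts\nu}$ satisfies Bott vanishing.
\end{prop}
\begin{proof}
Put $J=\{s,t\}$ and $Z=Z_{sts}$. The orbit map of $G_J$ at $\nu$ induces a birational morphism $g$ from $Z$ onto a threefold $Y\subseteq X'\cap X^\nu$. By dimension $Y$ is this Richardson variety. So every section of $g^*L$ comes from $G/P$.

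We check that $g$ is admissible. The open subset $X'\cap BG_J\nu$ of $X'$ is an affine space bundle over $Y$. If $c=1$, then $Y\cong Z$, and if $(b,c)=(2,0)$, then $Y$ is a smooth quadric. In these cases $Y$ lies in the smooth locus of $X'$. If $(b,c)=(3,0)$, then $G$ has type $G_2$ and $Y=X'$. The only cell of codimension three is then a point, and its preimage is a curve.

Here $S=\PP^2$. The coordinates $y,x_1,x_0$ have weights $\omega_t$, $\omega_t-\alpha_t$ and $\omega_t-\alpha_t-\alpha_s$. Since $g^*L$ has degree one on the fibers of $Z\to\PP^2$,
$$
\HH^0(Z,g^*L)=\HH^0(E(c)),\qquad \HH^0(Z,\Omega^1_Z\otimes g^*L)=\HH^0(\Omega^1_{\PP^2}\otimes E(c)).
$$
The section $y^{b+c-1}u$ has weight $\mu=\nu-\alpha_s-\alpha_t$. This weight lies strictly between $s\nu$ and $ts\nu=s\nu-(b+c)\alpha_t$. So $\mu\notin W\lambda$, and every section of $L$ of weight $\mu$ is a cycle.

By Lemma \ref{resol}, $\HH^0(E(c))_\mu$ has dimension $c+1$. Indeed, for $c=0$ it has the basis $y^{b-1}u$, and for $c=1$ it is spanned by $x_0z_0$, $x_1z_1$ and $y^bu$ with one relation.

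Now tensor the sequence of Lemma \ref{resol} with $\Omega^1(c)$. We have $\HH^0(\Omega^1(c))=0$. By the Euler sequence, no non-zero section of $\Omega^1(b+c-1)$ has the weight of $y^{b+c-1}$. Finally $\HH^1(\Omega^1(c-1))$ has dimension $c$. So $\HH^0(\Omega^1\otimes E(c))_\mu$ has dimension at most $c$. As $i_\theta$ preserves weights, (\ref{test}) fails for $j=0$.
\end{proof}

\subsection{Cones over quadrics}\label{cones}

Write $Q^n$ for the smooth quadric of dimension $n$. Consider the following Schubert varieties $X'$.
\begin{itemize}
\item[(D)] $J$ is a subdiagram of type $D_m$ with $m\geq3$, where $D_3=A_3$, and its only marked node is that of the vector representation. Then $G_J\lambda=Q^{2m-2}$, and $X'$ is its Schubert variety of dimension $m+1$.
\item[(B)] $J$ is a subdiagram of type $B_3$ whose only marked node is the short one. Then $G_J\lambda=Q^6$, and $X'$ is its Schubert divisor.
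\item[(F)] $G$ has type $F_4$ and only $s_4$ is marked, in Bourbaki's numbering. The word of $X'$ is $s_2s_1s_3s_2s_3s_4$.
\item[(G)] $G$ has type $G_2$ and only the short node is marked. Then $G/P=Q^5$, and $X'$ is its Schubert divisor.
\end{itemize}
In (F), put $J=\{s_1,s_2,s_3\}$. The weights $\lambda=\varepsilon_1$ and $\frac12(1,\pm1,\pm1,\pm1)$ span a $BG_J$-stable subspace of the $26$-dimensional representation. In it, the closure of $BG_Js_4\lambda$ is the cone with vertex $\lambda$ over $G_Js_4\lambda=Q^6$. So $X'$ is the cone over the Schubert divisor of $Q^6$.

In all four cases, then, $L$ embeds $X'$ as a cone over a $T$-stable smooth quadric $Y$, with a linear and possibly empty vertex. We have $Y=Q^3$ in (G) and $Y=Q^4$ otherwise. The quadric $Y$ lies in the smooth locus of $X'$, so its inclusion is admissible.

\begin{prop}\label{quadric}
No Schubert variety containing one of these $X'$ satisfies Bott vanishing.
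\end{prop}
\begin{proof}
In (G), the section of $L$ of weight zero is a cycle and is non-zero on $Y$, while $\HH^0(Y,\Omega^1_Y(1))=0$. This contradicts (\ref{test}).

In the other cases choose eigensections $x_i,y_i$ of $L$ which restrict to coordinates on $Y$, such that $x_1y_1+x_2y_2+x_3y_3$ vanishes on $X'$. The three products have the same weight $\mu$. Since the ideal of $X'$ is generated in degree one, there is a relation
\begin{equation}\label{rel}
x_1y_1+\dots+x_ry_r=0
\end{equation}
on $G/P$ among products of eigensections of total weight $\mu$, with $x_i|_{X'}=0$ for $i>3$. Let $\gamma_i\in\Lambda$ be the difference of the weights of $x_i$ and $y_i$, with the sign chosen so that
$$
\tau_i=x_i\,dy_i-y_i\,dx_i\in\HH^0(G/P,\Omega^1\otimes L^2)\quad\text{satisfies}\quad i_\theta\tau_i=\theta(\gamma_i)\,x_iy_i .
$$

In (D) and (B), $2\lambda-\mu$ is a sum of roots of $G_J$. So the weights of $x_i$ and $y_i$ are opposite weights of the vector or the spin representation of $G_J$. In standard coordinates $\gamma_i$ is $\pm2\varepsilon_l$ or $(\pm1,\pm1,\pm1)$, respectively. In (F) we have $\mu=\varepsilon_1$, and $\gamma_i$ is $\pm\varepsilon_1$ or $(0,\pm1,\pm1,\pm1)$. Thus $\gamma_i$ is non-zero and at most twice as long as a shortest root.

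\emph{Suppose $p\neq2$.} Then $\gamma_i\notin p\Lambda$, so some regular $\theta$ has $\theta(\gamma_i)\neq0$ for all $i$. By (\ref{rel}), the form $\omega=\sum_i\tau_i/\theta(\gamma_i)$ is a cycle. Let $V=\HH^0(Y,\OO(1))$. The Euler and conormal sequences give
\begin{equation}\label{forms}
\HH^0(Y,\Omega^1_Y(2))=\ker\bigl(V\otimes V\to\HH^0(Y,\OO(2))\bigr)\Big/k\sum_{i\leq3}(x_i\otimes y_i+y_i\otimes x_i).
\end{equation}
Hence $\omega|_Y=\sum_{i\leq3}\tau_i/\theta(\gamma_i)$ is non-zero.

On the other hand, consider the sequences
\begin{gather*}
0\to\Omega^1_Y\to\Omega^2_{\PP^5}(2)|_Y\to\Omega^2_Y(2)\to0,\\
0\to\Omega^2_{\PP^5}\to\Omega^2_{\PP^5}(2)\to\Omega^2_{\PP^5}(2)|_Y\to0 .
\end{gather*}
As $\Omega^2_{\PP^5}(2)$ has no cohomology, they identify $\HH^0(Y,\Omega^2_Y(2))$ with the kernel of the Gysin map $\HH^1(\Omega^1_Y)\to\HH^2(\Omega^2_{\PP^5})$. The source is spanned by the hyperplane class $h$, which maps to $\pm2h^2\neq0$. So $\HH^0(Y,\Omega^2_Y(2))=0$, and (\ref{test}) fails for $j=1$.

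\emph{Suppose $p=2$.} Then $G$ is simply laced and we are in case (D). The $\gamma_i$ are congruent to each other modulo $2\Lambda$. They have square length $4$, roots have square length $2$, and square lengths modulo $4$ are constant on cosets of $2\Lambda$. So no root is congruent to $\gamma_1$, and there is a regular $\theta$ with $\theta(\gamma_i)=0$ for all $i$.

In weight $\mu$ the kernel in (\ref{forms}) has dimension four, and $i_\theta$ kills its three independent elements $\tau_1,\tau_2,\tau_3$. So the image of $i_\theta$ in $\HH^0(Y,\OO(2))_\mu$ has dimension at most one. But this space has dimension two and is spanned by the cycles $x_iy_i$. Hence (\ref{test}) fails for $j=0$.
\end{proof}

\section{Bott vanishing for Schubert varieties}

\subsection{Words with a repeated long letter}

Let $r$ be a letter of a word. If $r$ is unmarked, some neighbor of $r$ occurs to the right of its last occurrence, since otherwise $r$ could be moved to the end. Repeating this gives a \emph{path of $r$}. By this we mean a path $r=r_0,r_1,\dots,r_l$ in the Dynkin diagram whose only marked node is $r_l$, and whose nodes have their last occurrences in this order. If $r$ is long, root lengths do not increase along the path, and so
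\begin{equation}\label{path}
(r_1\cdots r_l\lambda)_r=\prod_{i=1}^l\bigl(-\langle\alpha_{r_i},\alpha_{r_{i-1}}^\vee\rangle\bigr)=1 .
\end{equation}

\begin{lemma}\label{words}
If a long letter is repeated in a word of $X$, then $X$ contains a Schubert variety $X'$ as in Proposition \ref{braid} or Section \ref{cones}.
\end{lemma}
\begin{proof}
Pass to the shortest right factor with a repeated long letter $s$. Then $s$ occurs exactly twice, and every other long letter at most once. Let $N$ be the set of neighbors of $s$ which occur between its two occurrences. It is not empty, as the word is reduced. Choose a path $s,s_1,\dots,s_l$ of $s$, with $s_1$ long if possible. A long element of $N$ differs from $s_1$, because it occurs only once. We use throughout that the diagram is a tree.

\emph{Case 1: $N$ contains a short node $t$ which is not on the path.} Put $\nu=s_1\cdots s_l\lambda$. Then $\nu_s=1$ by (\ref{path}), and $\nu_t=\lambda_t\in\{0,1\}$. The subword $stss_1\cdots s_l$ gives $X_{sts\nu}\subseteq X$, as in Proposition \ref{braid}.

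\emph{Case 2: some long $t\in N$ has a path $t,t_1,\dots,t_m$ avoiding $s$.} The $t_i$ commute with $s$ and with the $s_j$. Put $\nu=s_1\cdots s_lt_1\cdots t_m\lambda$. Then $\nu_s=\nu_t=1$ by (\ref{path}), and again $X_{sts\nu}\subseteq X$.

Case 2 occurs whenever $N$ consists of one long node $t$. Indeed, the word is then $sv_1tv_2sv_3$ with $v_1,v_2$ commuting with $s$. It can be rewritten as $v_1tstv_2v_3$. So $tv_2v_3$ is a word without $s$, and it supplies the path.

Assume now that neither case holds. Then the long elements of $N$ are unmarked, and the only possible short element is $s_1$. Three cases remain.

\emph{Case 3: $N$ contains two long nodes $t,t'$.} The nodes $t,t',s,s_1,\dots,s_l$ form a diagram $D_{l+3}$. The subword $stt'ss_1\cdots s_l$ gives (D).

\emph{Case 4: $N=\{t,s_1\}$ with $t$ long and $s_1$ short.} The nodes $t,s,s_1$ form a diagram $B_3$, and $l\leq2$. The subword $sts_1ss_1\cdots s_l$, up to interchanging the commuting letters $t$ and $s_1$, gives (B) if $l=1$ and (F) if $l=2$.

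\emph{Case 5: $N=\{t\}$ with $t=s_1$ short.} In type $G_2$ the subword $stst$ gives (G). Otherwise $s$ and the short nodes form a diagram $C_m$ with $m\geq2$. By the choice of the path, no long neighbor of $s$ occurs in the word. So the other long letters commute with $C_m$, and after deleting them we still have a word.

In the standard coordinates of $C_m$, the weight $\lambda$ is a non-increasing sequence ending in $0$, with steps $0$ or $1$. Short letters permute the coordinates, and each $s$ turns a positive coordinate negative. So $X$ contains a fixed point with exactly two negative coordinates. We stay in $X$ if we replace two coordinates $d,-e$ with $0<d<e$ by $e,-d$, or if we sort the coordinates in non-increasing order. In this way we reach $(\dots,-1,-e)$, where $1$ and $e\in\{1,2\}$ are the two smallest non-zero coordinates of $\lambda$. This weight is $sts\nu$ for $\nu=(\dots,e,1)$. We have $\nu_s=1$ and $\nu_t=e-1$, as in Proposition \ref{braid}.
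\end{proof}

\subsection{Arbitrary parabolic subgroups}

\begin{thm}\label{main}
Let $X\subseteq G/P$ be a Schubert variety. If $X$ satisfies Bott vanishing, then no long letter is repeated in a word of $X$. If $G$ is simply laced, the following are equivalent in every characteristic:
\begin{enumerate}
\item $X$ satisfies Bott vanishing;
\item the letters of a word of $X$ are distinct;
\item $X$ is toric.
\end{enumerate}
For $p>0$ they are also equivalent to the lifting of Frobenius to $W_2(k)$.
\end{thm}
\begin{proof}
The first claim follows from Lemma \ref{words} and Propositions \ref{braid} and \ref{quadric}. It gives (1)$\Rightarrow$(2). If the letters are distinct, the weights of $T$ on the open cell are linearly independent, so $X$ is toric; this is well known, see \cite[Corollary 4.12]{GH}. Toric varieties satisfy Bott vanishing in every characteristic \cite[Proposition 3.2]{Fu}. The last claim follows from the two implications of \cite{BTLM}.
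\end{proof}

Kawakami and Totaro \cite[Theorem C]{KT} prove Bott vanishing for normal projective varieties with an int-amplified endomorphism of degree invertible in $k$. So a simply laced Schubert variety with such an endomorphism is toric. For $X=G/P$ the theorem gives the following, without assumption (\ref{good}).

\begin{cor}
In any characteristic, a flag variety of a simple group which satisfies Bott vanishing is a projective space.
\end{cor}
\begin{proof}
By semicontinuity we may take $p=0$. The long letters in a word of $G/P$ correspond to the long roots in the unipotent radical of $P$. By Theorem \ref{main} there are at most as many of these as there are long nodes. In type $C_n$ this forces $G/P=\PP^{2n-1}$. In the other types the long roots form an irreducible system of rank $n=\operatorname{rank}G$. The radical contains at least $n$ of them, with equality only for an end node of a system $A_n$. So all nodes are long and $G/P=\PP^n$.
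\end{proof}

\subsection{Full flag varieties}

For $P=B$ we write $X(w)$ for $X_{w\lambda}$.

\begin{thm}\label{full}
The Schubert variety $X(w)\subseteq G/B$ satisfies Bott vanishing if and only if there are no nodes $s,t$ with $\langle\alpha_t,\alpha_s^\vee\rangle=-1$ and $sts\leq w$.
\end{thm}
\begin{proof}
The condition is necessary by Proposition \ref{braid} with $\nu=\lambda$.

Suppose that it holds, and that a letter $s$ is repeated. Between any two occurrences there is a neighbor $t$, and every such neighbor is longer than $s$. So $s,t$ span the unique multiple bond, $t$ occurs once and $s$ twice. After commuting letters, the word contains $sts$ as a factor. In all cases, therefore, $w$ is obtained from $1$, or from $sts$ with $a\geq2$, by multiplying repeatedly on the left or right by a letter not yet used. We prove Bott vanishing by following these steps.

\emph{The threefold $Z_{sts}$ with $a\geq2$.} Here $b=1$. An ample line bundle $M$ has weight $m\omega_s+l\omega_t$ with $m,l\geq1$. Filter $\tO^j\otimes M$ by the degree along the fibers of $Z_{sts}\to S$. The two graded pieces have no higher direct images, and their direct images are
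$$
\tO^j_S\otimes \operatorname{Sym}^mE\,(al)\quad\text{and}\quad\tO^{j-1}_S\otimes \operatorname{Sym}^{m-2}E\,(al+a).
$$
Put $E'=\OO\oplus\OO\oplus\OO(a-1)$. Lemma \ref{resol} gives exact sequences
$$
0\to \operatorname{Sym}^{i-1}E'\,(d-1)\to \operatorname{Sym}^iE'\,(d)\to \operatorname{Sym}^iE\,(d)\to0 .
$$
For $d\geq a\geq2$ the first two terms are sums of sheaves $\OO(e)$ with $e\geq1$. The claim now follows from Bott vanishing for ample Weil divisors on the toric surface $S$ \cite[Proposition 3.2]{Fu}.

Next suppose that $X=X(w)$ has been built in this way and satisfies Bott vanishing. Let $r$ be a letter not in $w$.

\emph{Right multiplication.} The variety $X(wr)$ is a $\PP^1$-bundle over $X$. It has the form $\PP(\OO\oplus N)$ for a line bundle $N$, because the positive root groups supported on the letters of $w$ act trivially on $X(r)$. An ample $M$ of fiber degree $m$ has direct image $M_0\oplus\dots\oplus M_m$, with $M_i=M_0\otimes N^i$. Here $M_0$ and $M_m$ are the restrictions of $M$ to the two sections, so all $M_i$ are ample. The graded pieces of $\tO^j\otimes M$ have no higher direct images, and their direct images are
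$$
\bigoplus_{0\leq i\leq m}\tO^j_X\otimes M_i\quad\text{and}\quad\bigoplus_{0<i<m}\tO^{j-1}_X\otimes M_i .
$$
These have no higher cohomology.

\emph{Left multiplication.} The root group of $\alpha_r$ acts trivially on $X$. So $X(rw)$ is the bundle $(\A^2-0)\times^{\mathbb G_m}X$ over $\PP^1$, where $\mathbb G_m$ acts through $\alpha_r^\vee$. Let $M$ be ample. By Bott vanishing on $X$, the relative Zariski forms twisted by $M$ have no higher direct images. Their direct images are sums of bundles $\OO(d)$, where $d$ runs over the weights of $\mathbb G_m$ on $\HH^0(X,\tO_X^j\otimes M)$. With the same convention, the weight of $M$ at a $T$-fixed point is its degree on the corresponding section, which is positive.

By construction, $X$ is equivariantly $\A^n$ or a quotient $\A^n/\mu_a$ near each fixed point. For a general one-parameter subgroup of $T$, all coordinates in one of these charts have positive weight, and so all Zariski forms there have non-negative weight. Hence the weights of $\HH^0(X,\tO_X^j\otimes M)$ lie in the convex hull of the weights of $M$ at the fixed points. Thus $d\geq1$. Neither $\OO(d)$ nor $\Omega^1_{\PP^1}\otimes\OO(d)$ has higher cohomology, so $X(rw)$ satisfies Bott vanishing.
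\end{proof}

For $a\geq2$ the threefold $Z_{sts}$ is not toric. Otherwise $E$ would be a sum of line bundles, whereas Lemma \ref{resol} gives $\HH^1(S,E(-a-1))\cong\HH^2(S,\OO(-a-2))\neq0$. So it satisfies Bott vanishing although, by Corollary \ref{liftcor}, Frobenius does not lift. Thus the equivalence in Theorem \ref{main} holds for all Schubert varieties of $G$ exactly when $G$ is simply laced.

\subsection{Subvarieties of Grassmannians}

\begin{thm}\label{grass}
Let $X$ be an irreducible $T$-stable closed subvariety of a complex Grassmannian, with rational singularities. Then $X$ satisfies Bott vanishing if and only if $T$ has a dense orbit in $X$.
\end{thm}
\begin{proof}
With a dense orbit, $X$ is toric. Suppose there is none. Then some $T$-invariant Laurent monomial in the Pl\"ucker coordinates not vanishing on $X$ is non-constant on $X$. Up to sign, every such monomial is a product of cross ratios $p_{Iac}p_{Ibd}/p_{Iad}p_{Ibc}$. This is the fact that cross ratios generate the foundation of a matroid \cite[Theorem 4.5]{BL}, applied to the matroid of the generic point of $X$. So some cross ratio is non-constant.

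Let $Y\cong Q^4$ be the variety of subspaces between $\mathbb C^I$ and $\mathbb C^{I\cup\{a,b,c,d\}}$. A one-parameter subgroup of $T$ takes a general point of $X$, in the limit, to the point of $Y$ with the same six coordinates $p_{I**}$. The set of these limits is $T$-stable and has non-constant cross ratio, so it is dense in $Y$. Hence $Y\subseteq X$.

By \cite[Theorem 1.11]{KS}, Zariski forms have a functorial pull-back along morphisms between complex varieties with rational singularities, extending the usual one. The restriction from $X$ to $Y$ commutes with $i_\theta$. Indeed, by functoriality this can be checked on a smooth $T$-stable locally closed subvariety of an equivariant resolution of $X$ which dominates $Y$. So Bott vanishing and Proposition \ref{koszul} would give (\ref{test}) for $Z=Y$. The three-term Pl\"ucker relation is a relation (\ref{rel}) with $r=3$, and the case $p\neq2$ of Proposition \ref{quadric} shows that (\ref{test}) fails.
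\end{proof}

This applies to all positroid varieties, which have rational singularities \cite{KLS}.

\begin{remark}
Two questions about groups with two root lengths remain open here. For $P\neq B$, Theorem \ref{main} gives only a necessary condition for Bott vanishing. It is not sufficient, since Proposition \ref{braid} also applies to two adjacent short nodes. Also, our arguments do not treat singular Schubert varieties in the characteristics excluded by (\ref{good}), where the quotients in Lemma \ref{slice} can have order $p$.
\end{remark}

\end{document}
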